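\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lyapunov exponents of analytic Viana maps]
{A short proof that analytic Viana maps have two positive Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D25, 37C40}
\begin{abstract}
We give a short, self-contained proof of the theorem of Huang and Shen
on Viana maps with a non-constant real analytic coupling function: such
a map, and every smooth map close to it, has two positive Lyapunov
exponents almost everywhere.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the maps of the cylinder $\T\times\R$, where
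$\T=\R/\mathbb{Z}$, given by
$$F_\alpha(\theta,x)=(d\theta,\ f(x)+\alpha\phi(\theta)),\qquad \alpha>0.$$
Here $d\ge2$ is an integer, $\phi:\T\to\R$ is real analytic and not
constant, and $f(x)=a-x^2$, with $1<a<2$ chosen so that the critical
point $0$ is strictly pre-periodic.

Viana \cite{V} introduced these maps for $\phi(\theta)=\sin2\pi\theta$
and $d\ge16$. He showed that for small $\alpha$ they have two positive
Lyapunov exponents almost everywhere, and that this survives small
$C^3$ perturbations. Buzzi, Sester and Tsujii \cite{BST} reached
$d\ge2$, with $C^\infty$ perturbations, and Huang and Shen \cite{HS}
allowed every $\phi$ as above. Other base maps are treated in
\cite{G,GS,Va}.

Our aim is a simpler proof of the theorem of \cite{HS}. We prove it in
the following form, which specifies the size of the perturbation.

\begin{thm}\label{thm:main}
Given $f$, $d$ and $\phi$, there is an integer $r$ such that the
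following holds for all small $\alpha>0$. Let $G=F_\alpha+(g_1,g_2)$,
where $g_1,g_2:\T\times\R\to\R$ are $C^r$ functions which, together
with their partial derivatives of order at most $r$, are bounded by
$\alpha^2$. Then for Lebesgue almost every $z\in\T\times\R$,
$$\liminf_{n\to\infty}\frac1n\log\min_{|\mathbf v|=1}|DG^n(z)\mathbf v|>0.$$
\end{thm}

This covers $F_\alpha$ and all its small $C^\infty$ perturbations,
whether or not they are skew products.

The proof in \cite{HS} follows the scheme of \cite{V}. Orbits are cut
into bound and free periods, and their derivatives are estimated by
Viana's expansion lemmas. Two counting arguments then control the
frequency and the depth of returns to the circle $x=0$. For
perturbations the reader is referred to \cite{V}, where an invariant
central foliation is used. We make three changes.

First, the expansion lemmas are replaced by an inequality for a single
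iterate (Lemma~\ref{lem:metric}). In an explicit metric, expansion can
be lost only within distance $O(\alpha)$ of $x=0$, and a definite
amount is gained at each iterate away from the post-critical set.
Second, most returns are followed by many such gains
(Proposition~\ref{prop:return}). This follows by compactness from the
fact that a certain Weierstrass-type function has null level sets.
Third, gains and losses are compared by one second moment estimate.
Throughout we work with $\det DG$, so no foliation is needed and $G$ is
handled directly. The resulting lower bound for the exponents is only
of order $\alpha$, and we do not discuss invariant measures.

Several ideas are borrowed. The use of non-flat images of horizontal
curves is Viana's. Domination for $d\ge2$ and non-flatness of higher
order come from \cite{BST}. From \cite{HS} we take the argument of
Lemma~\ref{lem:jets}, the plan of paying for a bounded average loss at
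each return by a long wait for the next one, and the use of the
translations $\theta\mapsto\theta+d^{-k}$ together with a lowest
Fourier mode. Our metric is a regularization of the cross-ratio metric,
whose expansion under maps with negative Schwarzian derivative is
classical \cite{MS}. Measuring the central exponent by the determinant
is familiar from \cite{T}, and the partitions in \S\ref{sec:partitions}
are those of the method of standard pairs \cite{D}. No result of these
works is assumed.

\medskip
{\em Note.} Put $c_n=f^n(0)$ and $P=\{c_n:n\ge1\}$. This set is finite
and does not contain $0$. Every cycle of a post-critically finite
rational map is repelling or superattracting \cite[\S14]{M}, so the
cycle in $P$ is repelling. This is the only fact from dynamics that we
quote.

Let $\beta$ be the positive root of $\beta^2-\beta=a$, so that
$a<\beta<2$ and $f(\pm\beta)=-\beta$. Fix $b\in(a,\beta)$ and put
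$B=[-b,b]$. Then $f$ maps $B$ into its interior, so $G$ maps
$\T\times B$ into itself when $\alpha$ is small.

\medskip
{\em Note.} All statements are for $\alpha$ small enough, uniformly in
$G$. Constants, including those in $O(\cdot)$, depend only on $f,d,\phi$
unless we say otherwise, and $o(1)$ refers to $\alpha\to0$. Replacing
$(\alpha,\phi)$ by $(t\alpha,\phi/t)$ with $t\ge1$, we arrange that
$|\phi|\le1$. For $z=(\theta,x)$ we write $z_n=(\theta_n,x_n)=G^n(z)$,
and we put $J=d^{-1}\det DG$. On $\T\times B$,
\begin{equation}\label{eq:basic}
|x_1-f(x)|\le2\alpha,\qquad J(z)=f'(x)+O(\alpha^2),
\end{equation}
and the second estimate holds in the $C^{r-1}$ norm. The integer $r$ is
chosen in \S\ref{sec:jets}.

\section{Preliminaries}

\subsection{Horizontal domination}
Let $u(x)=\sqrt{\beta^2-x^2}$, which is smooth and positive on $B$.
From the identity $u(f(x))^2=u(x)^2(x^2+\beta-a)$ we get a constant
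$R<2$ such that
$$|f'(x)|\,u(x)\le R\,u(f(x))\qquad(x\in B).$$

\begin{lem}\label{lem:cone}
There is $A>0$ such that, on $\T\times B$, the derivative $DG$ preserves
the field of cones $\{(\xi,\eta):|\eta|\le A\alpha u(x)|\xi|\}$.
Moreover $\|DG^n\|\le C_\alpha(d+O(\alpha^2))^n$ there, where $C_\alpha$
does not depend on $n$.
\end{lem}

\begin{proof}
Take $R'\in(R,2)$ and $A$ with $\sup|\phi'|<(R'-R)A\min_Bu$. Use the
norm $\max\{|\xi|,|\eta|/(A\alpha u(x))\}$ at $(\theta,x)$. The image
$(\xi_1,\eta_1)$ of a unit vector satisfies $\xi_1=d\xi+O(\alpha^2)$ and
$$|\eta_1|\le\alpha\sup|\phi'|+RA\alpha\,u(x_1)+O(\alpha^2)
\le R'A\alpha\,u(x_1).$$
Since $R'<d$, both assertions follow.
\end{proof}

\subsection{An expanding metric}
Define $v$ on $[-\beta,\beta]$ to be $0$ on the forward invariant set
$\hat P=P\cup\{\pm\beta\}$, and by
$$\frac1{v(x)}=\frac1{x-p}+\frac1{q-x}$$
on each gap $(p,q)$ of $\hat P$. This function is $1$-Lipschitz. We
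claim that for some $\gamma_0>0$,
\begin{equation}\label{eq:v}
(1+\gamma_0v(x))\,v(f(x))\le|f'(x)|\,v(x)\qquad(x\in B).
\end{equation}
This is trivial if $f(x)\in P$. Otherwise $f(x)$ lies in a gap $(p,q)$
with $q\le a$, since $a=c_1\in P$. With $s=\sqrt{a-q}$ and
$t=\sqrt{a-p}$ we have $s<|x|<t\le\beta$ and
$$\frac{|f'(x)|}{v(f(x))}
=\left(\frac1{|x|-s}+\frac1{t-|x|}\right)
+\left(\frac1{|x|+s}-\frac1{|x|+t}\right).$$
The intervals $\pm(s,t)$ are mapped onto $(p,q)$, so they miss $\hat P$.
Hence the first bracket is at least $1/v(x)$. The second is at least
$(t-s)/16$. As there are finitely many gaps, \eqref{eq:v} follows.

To remove the zeros of $v$, put
$\kappa(p)=4\sum_{i\ge1}|(f^i)'(p)|^{-1}$ for $p\in P$, so that
$\kappa(f(p))+4=|f'(p)|\kappa(p)$. Extend $\kappa$ to a positive
continuous function on $B$, and define
$$w=v+\alpha\kappa.$$
Let $U\subset B\setminus\{0\}$ be the closed $\rho$-neighborhood of $P$.
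We fix $\rho>0$ so small that
\begin{itemize}
\item $\kappa(f(x))+3<|f'(x)|\kappa(x)$ for all $x\in U$;
\item an $f$-orbit which stays in $U$ forever must land on $P$.
\end{itemize}
The second condition can be met because the cycle in $P$ is repelling.

\begin{lem}\label{lem:metric}
There are $\gamma,K>0$ with the following property. Put
$$\psi(z)=\log^+\frac{K\alpha}{|J(z)|}.$$
Then for every $z=(\theta,x)\in\T\times B$ with $J(z)\ne0$,
$$\log\frac{|J(z)|\,w(x)}{w(x_1)}\ \ge\
\gamma\alpha+\gamma\mathbf 1_{B\setminus U}(x)-\psi(z).$$
\end{lem}

\begin{proof}
By \eqref{eq:basic}, $w(x_1)\le v(f(x))+2\alpha+\alpha\kappa(x_1)$.

Suppose $x\in U$. For small $\alpha$ we have
$\kappa(x_1)+3\le|f'(x)|\kappa(x)$, so \eqref{eq:v} gives
$$w(x_1)\le|f'(x)|\,w(x)-\alpha\le|J(z)|\,w(x)-\alpha/2.$$
Since $|J|w$ is bounded, $w(x_1)\le e^{-\gamma\alpha}|J(z)|\,w(x)$ if
$\gamma$ is small.

Suppose $x\notin U$. Then $v(x)$ is bounded away from $0$, so
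\eqref{eq:v} gives constants $\lambda<1$ and $C$ such that
$$w(x_1)\le(\lambda|J(z)|+C\alpha)\,w(x)
\le(\lambda+C/K)\,e^{\psi(z)}|J(z)|\,w(x).$$
Take $K$ large and $\gamma$ small, so that $\lambda+C/K\le e^{-2\gamma}$.
\end{proof}

\subsection{Following the critical orbit}
Let $D_n=(f^{n-1})'(c_1)$ for $n\ge1$. Then $D_1=1$ and
$|D_n|\asymp\Lambda^n$ for some $\Lambda>1$. Define a strip and a
continuous function on $\T$ by
$$\Sigma=\T\times[-\alpha^{2/3},\alpha^{2/3}],\qquad
W(\theta)=\sum_{n\ge0}\frac{\phi(d^n\theta)}{D_{n+1}}.$$
Orbits starting in $\Sigma$ follow the critical orbit for a while. The
next lemma says that $W$ controls how they spread out.

\begin{lem}\label{lem:shadow}
There are a constant $L$ and integers $N=N(\alpha)$ such that, for all
$z=(\theta,x)$ and $z'=(\theta',x')$ in $\Sigma$, we have
$x_1,\dots,x_N\in U$ and
$$|W(\theta)-W(\theta')|\le L|x_N-x_N'|+o(1).$$
The term $o(1)$ is uniform in $z$, $z'$ and $G$.
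\end{lem}

\begin{proof}
Put $Q=2\sum_{n\ge1}|D_n|^{-1}$ and $\eps_n=\alpha D_n^2/D_{n+1}$. For a
small constant $\delta>0$, let $N$ be the least integer with
$\alpha|D_N|\ge\delta$. Then $\alpha|D_n|\le4\delta$ for $n\le N$, and
$\sum_{n<N}|\eps_n|=O(\delta)$. Fix $\delta$ so that
$$8Q\delta\le\rho,\qquad 16Q\sum_{n<N}|\eps_n|\le1.$$

Write $x_1=c_1+\alpha\nu_0$, and $x_{n+1}=f(x_n)+\alpha\nu_n$ for
$n\ge1$. As $x^2\le\alpha^{4/3}$, we have $|\nu_n|\le2$ for all $n$, and
$\nu_n=\phi(d^n\theta)+o(1)$ for each fixed $n$. The substitution
$x_n=c_n+\alpha D_ny_n$ gives
$$y_1=\nu_0,\qquad y_{n+1}=y_n-\eps_ny_n^2+\nu_n/D_{n+1}.$$
By induction, $|y_n|\le Q+4Q^2\sum_{j<n}|\eps_j|\le2Q$ for $n\le N$.
Hence $|x_n-c_n|\le\rho$ for $1\le n\le N$, which is the first assertion.

Now subtract the recursions for $z$ and $z'$. With
$\Pi_n=\prod_{j=1}^n\bigl(1-\eps_j(y_j+y_j')\bigr)$ and $\Pi_0=1$, we get
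$$\frac{x_N-x_N'}{\alpha D_N\Pi_{N-1}}
=\sum_{n=0}^{N-1}\frac{\nu_n-\nu_n'}{D_{n+1}\Pi_n}.$$
Here $1/2\le\Pi_n\le2$ for $n<N$, and $\Pi_n=1+o(1)$ for each fixed $n$.
The terms on the right are bounded by the summable sequence
$8/|D_{n+1}|$, and $N\to\infty$ as $\alpha\to0$. So the right side is
$W(\theta)-W(\theta')+o(1)$, and we may take $L=2/\delta$.
\end{proof}

\section{Admissible curves}

In this section we show that an image of a horizontal line has slope
$O(\alpha)$ and is not flat at the scale $\alpha$.

\subsection{A compact family of jets}\label{sec:jets}
Consider all sequences $(a_j,s_j)_{j\ge1}$ with $a_1=1$,
$a_j\in[-4^{j-1},4^{j-1}]$ and $s_j\in\T$. They form a compact space
$\mathcal S$ in the product topology. For $k\ge4$, the formula
$$T_k=\sum_{j\ge1}a_jd^{-jk}\phi^{(k)}(s_j)$$
defines a continuous function on $\mathcal S$.

\begin{lem}\label{lem:jets}
There are $l\ge4$ and $\mu>0$ such that $\max_{4\le k\le l}|T_k|\ge\mu$
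everywhere on $\mathcal S$.
\end{lem}

\begin{proof}
By compactness it suffices to show that at each point of $\mathcal S$
some $T_k$ is non-zero. The series
$$T(t)=\sum_{j\ge1}a_jd^{-4j}\phi^{(4)}(s_j+d^{-j}t)$$
converges uniformly in a complex strip around $\R$. So $T$ is real
analytic on $\R$, and $T^{(k-4)}(0)=T_k$. The first term has supremum
norm $d^{-4}\sup|\phi^{(4)}|>0$ on $\R$. The norms of the others add up
to at most $\sum_{i\ge1}(4/d^4)^i\le1/3$ times this. Thus $T\not\equiv0$,
and some derivative of $T$ at $0$ is non-zero.
\end{proof}

From now on $r=l+2$.

\subsection{Images of a horizontal line}
Lift $G$ to $\R\times B$ and fix $x_0\in B$. By Lemma~\ref{lem:cone} and
induction, $G^n(\R\times\{x_0\})$ is the graph of a function
$X_n:\R\to B$ with $|X_n'|\le2A\alpha$. Indeed, the map
$\sigma_n(t)=d\,t+g_1(t,X_n(t))$ then has derivative $d+O(\alpha^2)$, so
it is a diffeomorphism of $\R$, and $X_{n+1}$ is determined by
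\begin{equation}\label{eq:graph}
X_{n+1}(\sigma_n(t))=f(X_n(t))+\alpha\phi(t)+g_2(t,X_n(t)).
\end{equation}

\begin{lem}\label{lem:curves}
Uniformly in $n\ge1$, $x_0\in B$ and $t\in\R$,
$$\max_{1\le k\le l+1}|X_n^{(k)}(t)|=O(\alpha),\qquad
\max_{4\le k\le l}|X_n^{(k)}(t)|\ge\mu\alpha-O(\alpha^2).$$
\end{lem}

\begin{proof}
Choose $A_1\ge2A$ with $bA_1/2+\sup|\phi^{(k)}|<A_1$ for $2\le k\le l+1$.
Suppose that $|X_n^{(k)}|\le A_1\alpha$ for $1\le k\le l+1$, as is the
case for $n=0$. Then the derivatives of $\sigma_n^{-1}-d^{-1}\mathrm{id}$
of orders $1,\dots,l+1$ are $O(\alpha^2)$. Differentiating
\eqref{eq:graph} gives, for $2\le k\le l+1$,
$$X_{n+1}^{(k)}(\sigma_n(t))
=d^{-k}\bigl(f'(X_n(t))X_n^{(k)}(t)+\alpha\phi^{(k)}(t)\bigr)+O(\alpha^2).$$
Since $d^{-k}|f'|\le b/2<1$ on $B$, the bound $A_1\alpha$ passes to
$X_{n+1}$. This proves the first estimate.

When the recursion is iterated, the errors add up geometrically. So
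along the orbit of any point $(\theta,x_0)$,
$$X_n^{(k)}(\theta_n)
=\alpha\sum_{j=1}^na_jd^{-jk}\phi^{(k)}(\theta_{n-j})+O(\alpha^2),
\qquad a_j=\prod_{i=1}^{j-1}f'(x_{n-i}).$$
Every $t\in\R$ equals $\theta_n$ for some $\theta$. The second estimate
now follows from Lemma~\ref{lem:jets}, with $a_j=0$ for $j>n$.
\end{proof}

\subsection{Partitions}\label{sec:partitions}
Keep $x_0$ fixed, and regard $z_n=G^n(\theta,x_0)\in\R\times B$ as a
function of $\theta\in[0,1)$. Then $\theta_{n+1}=\sigma_n(\theta_n)$,
with $\sigma_n'\ge1.9$ and $|\sigma_n''|\le1$.

An interval of length at least $1$ can be cut into equal intervals with
length in $[1,2)$. Starting from $\cP_0=\{[0,1)\}$, we can therefore
choose successively finer finite partitions $\cP_n$ of $[0,1)$ into
intervals, such that $\theta_n(\omega)$ has length in $[1,2)$ for every
$\omega\in\cP_n$. For $n\ge1$ we call the arcs $z_n(\omega)$
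{\em admissible curves}. Let $\Prob_\omega$ be normalized Lebesgue
measure on $\omega$.

\begin{prop}\label{prop:curves}
There is $C_0$ such that, for all $x_0\in B$, $n\ge1$ and
$\omega\in\cP_n$:
\begin{enumerate}
\item $x_n$ varies by at most $C_0\alpha$ on $\omega$, and $z_n$ varies
by at most $C_0(1.9)^{-k}$ on each element of $\cP_{n+k}$, $k\ge0$;
\item under $\Prob_\omega$, the distribution of $\theta_n$ modulo $1$
has density at most $C_0$;
\item $\Prob_\omega(|J(z_n)|\le\alpha\eps)\le C_0\eps^{1/l}$ for all
$\eps>0$.
\end{enumerate}
\end{prop}

\begin{proof}
On an element of $\cP_{j+k}$, the function $\theta_j$ varies by at most
$2(1.9)^{-k}$. Together with $|X_n'|\le2A\alpha$, this gives (1). It also
shows that $\log\frac{d\theta_n}{d\theta}=\sum_{j<n}\log\sigma_j'(\theta_j)$
has bounded oscillation on $\omega$. Hence $\theta_n$ has bounded
density on $\theta_n(\omega)$, which gives (2).

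For (3), we may assume $\eps<1$. Put $Z(t)=\alpha^{-1}J(t,X_n(t))$. By
\eqref{eq:basic} and Lemma~\ref{lem:curves}, the derivatives
$Z',\dots,Z^{(l+1)}$ are bounded, and $\max_{4\le k\le l}|Z^{(k)}|\ge\mu$
at every point. So $\theta_n(\omega)$ splits into a bounded number of
intervals, on each of which $|Z^{(k)}|\ge\mu/2$ for one $k\le l$.

On such an interval we use the usual sublevel set argument (cf.\
\cite{CCW}). If $\{|Z|\le\eps\}$ has measure greater than $ks$, it
contains $k+1$ points at mutual distances at least $s$. The $k$th divided
difference of $Z$ at these points has modulus at least $\mu/(2\,k!)$ and
at most $(k+1)\eps s^{-k}$. Thus $s=O(\eps^{1/k})$. Summing over the
intervals and using the bound on the density, we obtain (3).
\end{proof}

\section{Returns to the critical strip}

The purpose of this section is to prove that most visits to $\Sigma$ are
followed by many of the gains provided by Lemma~\ref{lem:metric}.

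\begin{prop}\label{prop:return}
Let $M\ge1$ be an integer and let $\eps>0$. If $\alpha$ is small enough,
there is a compact set $E\subset\T$ with $|E|\le\eps$ and the following
property. For each $z=(\theta,x)\in\Sigma$ with $\theta\notin E$, there
are at least $M$ times $n\ge1$, all before the first return of $z$ to
$\Sigma$, at which $x_n\notin U$.
\end{prop}

We need one property of the function $W$.

\begin{lem}\label{lem:atoms}
Every level set of $W$ has measure zero. Consequently
$|W^{-1}(\Delta)|\to0$ as $|\Delta|\to0$, uniformly over intervals
$\Delta$.
\end{lem}

\begin{proof}
Let $m$ be the least positive integer for which the Fourier coefficient
$\hat\phi(m)$ is non-zero. The terms of $W$ with $n\ge1$ do not contain
the frequency $m$, so $\hat W(m)=\hat\phi(m)\ne0$.

Suppose a level set $H$ has positive measure. By continuity of
translation in $L^1$, so does $H\cap(H-d^{-k})$ for all large $k$. The
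function $W(\theta+d^{-k})-W(\theta)$ vanishes on this set. It is real
analytic on $\T$, because the terms with $n\ge k$ cancel. Hence it
vanishes identically, and $(e^{2\pi im/d^k}-1)\hat W(m)=0$. This is false
once $d^k>m$.

The distribution function of $W$ is therefore continuous, hence
uniformly continuous. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
Let $N$ and $L$ be as in Lemma~\ref{lem:shadow}. Since $0\notin U$, no
point of $\Sigma$ returns to $\Sigma$ at the times $1,\dots,N$. Let
$p_1,p_2,\dots$ be the countably many points of $B$ whose $f$-orbit meets
$P$. To each $y\in B$ we assign an open interval $V_y\ni y$, independent
of $\alpha$.

If $y$ is not one of the $p_i$, its $f$-orbit avoids $0$ and lies outside
the closed set $U$ infinitely often. A finite piece of this orbit
contains $M$ iterates outside $U$. By continuity and \eqref{eq:basic}, we
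can choose $V_y$ so that, for small $\alpha$, every $z\in\Sigma$ with
$x_N\in V_y$ has the required property.

If $y=p_i$, use Lemma~\ref{lem:atoms} to choose $V_y$ so short that
$|W^{-1}(\Delta)|\le2^{-i}\eps$ whenever $|\Delta|\le2L|V_y|$. By
Lemma~\ref{lem:shadow}, for small $\alpha$ there is a closed interval
$\Delta_i$ of length $2L|V_y|$ which contains $W(\theta)$ for every
$(\theta,x)\in\Sigma$ with $x_N\in V_y$.

Finitely many of the $V_y$ cover $B$, so only finitely many conditions on
$\alpha$ arise. Let $E$ be the union of the sets $W^{-1}(\Delta_i)$ over
those $p_i$ used in the cover.
\end{proof}

\section{Averaging the losses}

It remains to compare the gains with the losses $\psi(z_n)$ along typical
orbits.

\begin{prop}\label{prop:key}
For every $x_0\in B$ and almost every $\theta$, the orbit of
$(\theta,x_0)$ satisfies
$$\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\log|J(z_j)|\ge\gamma\alpha.$$
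\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\partial_xJ<0$ on $\T\times B$, we have $J\ne0$ almost everywhere
there. By Lemma~\ref{lem:cone},
$$\min_{|\mathbf v|=1}|DG^n(z)\mathbf v|=\frac{|\det DG^n(z)|}{\|DG^n(z)\|}
\ge C_\alpha^{-1}(1+O(\alpha^2))^{-n}\prod_{j=0}^{n-1}|J(z_j)|.$$
By Proposition~\ref{prop:key} and Fubini's theorem, the lower limit in
the theorem is at least $\gamma\alpha-O(\alpha^2)>0$ for almost every
$z\in\T\times B$.

Outside $\T\times B$ we have $DG=\operatorname{diag}(d,-2x)+O(\alpha)$
with $|x|>1$, so $DG$ expands every vector by a factor at least $3/2$.
This settles the orbits which never enter $\T\times B$. If $z$ first
enters at time $m$, then $G^m$ is a local diffeomorphism at $z$. So for
almost every such $z$ the conclusion holds at $z_m$, and therefore
at~$z$.
\end{proof}

To prove Proposition~\ref{prop:key}, fix $x_0$. Let $\E$ denote
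integration over $[0,1)$, and let $\E_n$ be conditional expectation with
respect to $\cP_n$. We use the following law of large numbers, which is
proved by Rajchman's classical argument.

\begin{lem}\label{lem:lln}
Let $Y_1,Y_2,\dots\in L^2[0,1)$. Suppose that for some $C>0$ and all
$n\ge1$, $k\ge0$,
$$\E_nY_n\le0,\qquad Y_n\ge-C,\qquad\|Y_n\|_2\le C,\qquad
\|Y_n-\E_{n+k}Y_n\|_2\le Ce^{-k/C}.$$
Then $\limsup_{n\to\infty}\frac1n\sum_{j=1}^nY_j\le0$ almost everywhere.
\end{lem}

\begin{proof}
Put $\bar Y_n=Y_n-\E_nY_n\ge Y_n$. As $\bar Y_{n+k}$ is orthogonal to
all $\cP_{n+k}$-measurable functions,
$$|\E(\bar Y_n\bar Y_{n+k})|
=\bigl|\E\bigl((Y_n-\E_{n+k}Y_n)\bar Y_{n+k}\bigr)\bigr|\le C^2e^{-k/C}.$$
Hence $S_n=\sum_{j\le n}\bar Y_j$ has $\E S_n^2/n$ bounded. It follows
that $\sum_m\E(S_{m^2}/m^2)^2<\infty$, so $S_{m^2}/m^2\to0$ almost
everywhere. Finally, $\sum_{j\le n}Y_j\le S_{m^2}+2Cm$ whenever
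$(m-1)^2<n\le m^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Proposition~\ref{prop:curves}(3), for $n\ge1$, $\omega\in\cP_n$ and
$t\ge0$,
\begin{equation}\label{eq:tail}
\Prob_\omega(\psi(z_n)>t)\le C_0K^{1/l}e^{-t/l}.
\end{equation}
So $J(z_n)\ne0$ almost everywhere, and
$\E_n\psi(z_n)\le C_1:=C_0K^{1/l}l$. As $C_1$ is independent of $\alpha$,
we may apply Proposition~\ref{prop:return} with an integer
$M\ge2C_1/\gamma$ and with $\eps=1/(4C_0)$. This is the last restriction
on $\alpha$ in the proof. Since $E$ is compact, there is a Lipschitz
function $h:\T\to[0,1]$ which vanishes on $E$ and has
$\int(1-h)\le2\eps$. By Proposition~\ref{prop:curves}(2),
$\E_nh(\theta_n)\ge1/2$.

Let $\chi_n$ be the indicator function of the union of those
$\omega\in\cP_n$ on which $\psi(z_n)$ is not identically zero. On such an
$\omega$ we have $x_n=O(\alpha)$, by \eqref{eq:basic} and
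Proposition~\ref{prop:curves}(1). Hence $z_n\in\Sigma$ wherever
$\chi_n=1$. Define
$$Y_n=\psi(z_n)-\gamma M\chi_nh(\theta_n).$$

We check the hypotheses of Lemma~\ref{lem:lln}, in which $C$ may depend
on $\alpha$ and $G$. We have $\E_nY_n\le\chi_n(C_1-\gamma M/2)\le0$ and
$Y_n\ge-\gamma M$, and $\|Y_n\|_2$ is bounded by \eqref{eq:tail}. For the
last hypothesis, replace $\psi$ by $\min(\psi,k/2)$ in the definition of
$Y_n$. By \eqref{eq:tail}, this changes $Y_n$ by an amount exponentially
small in $k$, in the $L^2$ norm. The truncation is a Lipschitz function
of $J$, with constant $e^{k/2}/(K\alpha)$. Since $e^{1/2}<1.9$,
Proposition~\ref{prop:curves}(1) shows that the modified $Y_n$ has
exponentially small oscillation on each element of $\cP_{n+k}$. Both
bounds are uniform in $n$. As $\E_{n+k}$ is an orthogonal projection, the
last hypothesis follows.

At each time $j$ with $\chi_jh(\theta_j)>0$ we have $z_j\in\Sigma$ and
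$\theta_j\notin E$. By Proposition~\ref{prop:return}, between two
consecutive such times there are at least $M$ iterates outside $U$.
Therefore
$$\#\{1\le j\le n:x_j\notin U\}\ge M\sum_{j=1}^n\chi_jh(\theta_j)-M.$$
Summing the inequality of Lemma~\ref{lem:metric} along the orbit gives
$$\sum_{j=1}^n\log|J(z_j)|\ \ge\
\gamma\alpha n-\sum_{j=1}^nY_j-\gamma M+\log\frac{w(x_{n+1})}{w(x_1)}.$$
The last term is bounded in $n$, because $w$ is continuous and positive
on $B$. Lemma~\ref{lem:lln} completes the proof.
\end{proof}

\end{document}
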